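# A short proof of the Graham–Kuo theorem on submanifold normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Kuo proved that, in geodesic normal coordinates adapted to a nondegenerate submanifold of a pseudo-Riemannian manifold, the Taylor coefficients of the metric are universal polynomials in the covariant derivatives of the curvature and the second fundamental form. We give a one-page proof. Modulo curvature and lower-order terms, a derivative of a Christoffel symbol is symmetric in all its lower indices. Once the tangential indices are sorted to the front, its value can be read off from the definition of the coordinates.

## 1. The theorem

Let $\Sigma^k$ be a nondegenerate submanifold of a smooth pseudo-Riemannian manifold $(M^n,g)$, so that $TM|_\Sigma=T\Sigma\oplus N\Sigma$. Let $\nabla$ be the Levi-Civita connection and $R$ its curvature. Let $\overline\nabla$ be the direct sum of the induced connections on $T\Sigma$ and $N\Sigma$, and let $L(X,Y)=(\nabla_XY)^\perp$ be the second fundamental form.

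Greek indices run over $1,\dots,k$ and are called *tangential*. The indices $a,b,c$ run over $k+1,\dots,n$ and are called *normal*. The indices $i,j,l,q,s$ run over $1,\dots,n$. Repeated indices are summed.

Fix a nondegenerate symmetric matrix $h$ with $h_{\alpha a}=0$. Let $p\in\Sigma$, and let $(e_\alpha)$ and $(e_a)$ be bases of $T_p\Sigma$ and $N_p\Sigma$ with $g(e_i,e_j)=h_{ij}$. For small $x\in\mathbb R^k$ put $\gamma_x(t)=\exp^\Sigma_p(tx^\alpha e_\alpha)$. Let $e_a(x)$ be the $\overline\nabla$-parallel transport of $e_a$ along $\gamma_x$ to $\gamma_x(1)$. The map

$$
(x,u)\longmapsto \exp^M_{\gamma_x(1)}\big(u^ae_a(x)\big)
$$

is a local diffeomorphism at $0$, since its differential sends the standard basis to $(e_i)$. It defines the *submanifold geodesic normal coordinates* $z=(x,u)$ of [GK]. In them, $p$ is the origin, $\partial_i(p)=e_i$, $\Sigma=\{u=0\}$, and $\partial_a=e_a(x)$ on $\Sigma$.

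**Theorem 1** (Graham–Kuo [GK, Theorem 1.1]). *In these coordinates, each derivative $\partial^K g_{ij}(0)$ is a universal polynomial in the components at $p$ of the tensors $\nabla^rR$ and $\overline\nabla{}^rL$, $r\ge0$.*

"Universal" means that the polynomial depends only on $n,k,h$ and the indices $i,j,K$. Dimension, codimension and signature are arbitrary.

### Previous work

The analogous statement for normal coordinates about a point is classical. See [ABP, Appendix II] for a proof by moving frames, and [FG, Chapter 8] and [J] for the related jet isomorphism theorem. All-order expansions in the directions normal to a submanifold are given in [Mu].

The only earlier proof of Theorem 1 that I know is that of [GK], which extends the method of [ABP]. It builds a coframe by two successive parallel transports and derives five equations for its coefficients from Cartan's structure equations. Three are second-order equations of Euler type. The other two supply the first normal derivatives that those three leave undetermined. The proof then uses the Gauss equation and a double induction on the normal and tangential orders. A final induction converts partial derivatives into covariant ones.

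Graham and Kuo apply Theorem 1 to describe natural submanifold tensors. That description is carried over to immersions in [CKLTY].

### What is new

The contribution of this note is a simpler proof. It keeps the routine conversion between partial and covariant derivatives, and replaces everything else by the sorting of a list of indices. It uses no auxiliary coframe, structure equations, Jacobi fields, Gauss lemma, Gauss–Codazzi–Ricci equations or representation theory. Nor does it assume the classical theorem at a point.

The idea of recovering derivatives of Christoffel symbols from their symmetrizations and the curvature goes back to the normal tensors of Veblen and Thomas [VT]; see also [JM]. In their setting the complete symmetrizations vanish, which is no longer true for a submanifold. The observation here is that control of a sum over *any nonempty set* of rearrangements of the indices is enough. Identity (3) below supplies such a sum for every list of indices.

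## 2. The proof

### Three formulas

Write $\nabla_{\partial_i}\partial_j=\Gamma_{ij}^l\partial_l$, so that $\Gamma^l_{ij}=\Gamma^l_{ji}$. The first formula is the coordinate expression for the curvature:

$$
\partial_i\Gamma^l_{js}-\partial_j\Gamma^l_{is}
=R^l{}_{sij}-\Gamma^l_{iq}\Gamma^q_{js}+\Gamma^l_{jq}\Gamma^q_{is}.
\tag{1}
$$

On $\Sigma$ the $\partial_\alpha$ are tangent and the $\partial_a$ are normal. Hence the connection coefficients of $\overline\nabla$ are the diagonal blocks $\Gamma^\beta_{\alpha\delta}(x,0)$ and $\Gamma^b_{\alpha a}(x,0)$. The off-diagonal blocks form the tensor $B=\nabla-\overline\nabla$, a section of $T^*\Sigma\otimes\operatorname{End}(TM|_\Sigma)$. They are

$$
B^a_{\alpha\beta}=L^a_{\alpha\beta},\qquad
B^\beta_{\alpha a}=-g^{\beta\delta}g_{ab}L^b_{\alpha\delta},
\tag{2}
$$

the latter by differentiating $g(\partial_a,\partial_\delta)=0$ along $\Sigma$. Since $\overline\nabla$ preserves the metric and the splitting, the components of $\overline\nabla{}^rB$ at $p$ are universal linear combinations of those of $\overline\nabla{}^rL$.

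The third formula restates the definition of the coordinates. Fix a small $z=(x,u)$. Along $\gamma_x(t)=(tx,0)$, the vector field with constant components $z^j$ equals $\dot\gamma_x(t)+u^ae_a(tx)$, so it is $\overline\nabla$-parallel. At $t=1$ this says

$$
\big(\Gamma^l_{\alpha j}(x,0)-B^l_{\alpha j}(x)\big)x^\alpha z^j=0.
$$

Also, $t\mapsto(x,tu)$ is a geodesic of $M$, so $\Gamma^l_{ab}(x,u)u^au^b=0$. Adding the two equations gives

$$
\Gamma^l_{\alpha j}(x,0)\,x^\alpha z^j+\Gamma^l_{ab}(x,u)\,u^au^b
=B^l_{\alpha j}(x)\,x^\alpha z^j .
\tag{3}
$$

### The induction

Call a quantity *known* if it is given by a universal polynomial in the components at $p$ of the $\nabla^rR$ and $\overline\nabla{}^rL$. Constants are known, and so are sums and products of known quantities. We prove the following for all $m\geq 0$:

> $(\mathrm H_m)$ All partial derivatives at $0$ of the $\Gamma^l_{ij}$ of order less than $m$ are known.

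The statement $(\mathrm H_0)$ is empty. Assume $(\mathrm H_m)$.

**Step 1.** *All partial derivatives at $0$ of order at most $m$ of the components of $g$, $R$ and $B$ are known.*

Let $(T,D)$ be one of $(g,\nabla)$, $(R,\nabla)$, $(B,\overline\nabla)$. In the last case only $x$-derivatives occur. The components of every $D^rT$ at $p$ are known. For $g$ this holds because $g_{ij}(0)=h_{ij}$ and $\nabla g=0$. For $R$ it holds by definition, and for $B$ by the sentence after (2).

Iterating the coordinate formula for a covariant derivative gives, in components,

$$
D^rT=\partial^rT+\big(\text{a universal polynomial in derivatives of $T$ and $\Gamma$ of order less than } r\big).
$$

Solving for $\partial^rT(0)$ with $r=0,1,\dots,m$ in turn proves the claim.

Now fix $l$. For a list $I=(i_1,\dots,i_{m+2})$ of indices, put

$$
A_I=\partial_{i_1}\cdots\partial_{i_m}\Gamma^l_{i_{m+1}i_{m+2}}(0),
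\qquad z^I=z^{i_1}\cdots z^{i_{m+2}} .
$$

**Step 2.** *If $J$ is a rearrangement of $I$, then $A_J-A_I$ is known.*

It suffices to consider the exchange of two adjacent entries. The quantity $A_I$ is symmetric in its first $m$ entries and in its last two. This leaves only the exchange of $i_m$ and $i_{m+1}$, when $m\ge1$. The resulting difference is a derivative of order $m-1$ at $0$ of the left side of (1). The same derivative of the right side is known, by Step 1 and $(\mathrm H_m)$.

**Step 3.** *Every $A_I$ is known.*

Take the Taylor terms of degree $m+2$ in (3) and multiply by $m!$. On the right we get a polynomial in $z$ whose coefficients are known, by Step 1. On the left we get

$$
\sum_{J\in\mathcal S}A_J\,z^J,
$$

where $\mathcal S$ is the set of lists in which either the first $m+1$ entries are tangential or the last two are normal. These two mutually exclusive alternatives come from the two terms on the left of (3).

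Every list $I$ has a rearrangement in $\mathcal S$. Indeed, move its tangential entries to the front. If entry $m+1$ is now tangential, the first alternative holds. Otherwise the second holds.

The coefficient of the monomial $z^I$ is therefore a sum of $\nu\ge1$ terms $A_J$, where each $J$ is a rearrangement of $I$, and $\nu$ depends only on $I$ and $k$. This sum is known, and by Step 2 it differs from $\nu A_I$ by a known quantity. So $A_I$ is known.

Since $l$ was arbitrary, this proves $(\mathrm H_{m+1})$. Thus $(\mathrm H_m)$ holds for every $m$, and Step 1 for $T=g$ is Theorem 1. $\qquad\blacksquare$

## 3. Remarks

**An example.** The proof is an algorithm. For $m=0$ it gives $\Gamma^l_{\alpha j}(0)=B^l_{\alpha j}(0)$ and $\Gamma^l_{ab}(0)=0$. For $m=1$ and $l=b$, the monomial $x^\alpha x^\beta u^a$ in (3) gives $\partial_\beta\Gamma^b_{\alpha a}(0)+\partial_\alpha\Gamma^b_{\beta a}(0)=0$. Formula (1) gives the difference of these two terms, so

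$$
2\,\partial_\beta\Gamma^b_{\alpha a}(0)
=R^b{}_{a\beta\alpha}
+h^{\delta\epsilon}h_{ac}\big(L^b_{\beta\delta}L^c_{\alpha\epsilon}-L^b_{\alpha\delta}L^c_{\beta\epsilon}\big).
$$

**Orders.** Give an $r$-th derivative, partial or covariant, the weight $r$ for $g$, the weight $r+1$ for $\Gamma$, $B$ and $L$, and the weight $r+2$ for $R$. Every relation used in Steps 1–3 is homogeneous. Hence the polynomial obtained for $\partial^Kg_{ij}(0)$ is homogeneous of weight $|K|$. In particular, it involves $\nabla^rR$ only for $r\le |K|-2$, and $\overline\nabla{}^rL$ only for $r\le|K|-1$.

**No metric is needed.** Let $\nabla$ be any torsion-free connection, and let $N\Sigma$ be any smooth complement of $T\Sigma$ in $TM|_\Sigma$. Define $\overline\nabla$ and $B$ as the diagonal and off-diagonal parts of $\nabla$ along $\Sigma$. Construct the coordinates as before, using $\overline\nabla$-geodesics in $\Sigma$. Formulas (1) and (3) still hold. The same three steps, with $g$ omitted, show that all derivatives of $\Gamma$ at $0$ are universal polynomials, with rational coefficients, in the components of the $\nabla^rR$ and $\overline\nabla{}^rB$ at $p$.

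## 4. The application to natural tensors

For completeness we deduce the main application in [GK]. The argument follows theirs, including a linearization device for which they credit [BFG] and C. Fefferman. The one change is that an invariant complement is obtained by transposition, instead of from a general theorem on complete reducibility.

Fix the signatures of $T\Sigma$ and $N\Sigma$. A *natural submanifold tensor* is an isometry-invariant assignment, to each $(M,g,\Sigma)$, of a section $T$ of a fixed tensor product of copies of $T^*\Sigma$ and $N^*\Sigma$. Its components, in all coordinates with $\Sigma=\{u=0\}$, are required to be given by fixed polynomials in $g^{\alpha\beta}$, $g^{ab}$ and the $\partial^Kg_{ij}$.

We use Weyl's first fundamental theorem [W, Chapter II]: for a real vector space $E$ with a nondegenerate quadratic form, every $O(E)$-invariant linear functional on a tensor power of $E$ is a linear combination of complete contractions.

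**Corollary 2** ([GK, Theorem 1.3]). *Every natural submanifold tensor is a linear combination of partial contractions of tensor products of the $\overline\nabla{}^rL$ and of the tangential and normal projections of $g$ and the $\nabla^rR$.*

*Proof.* Take $h$ diagonal with entries $\pm1$, and let $H$ be the product of the orthogonal groups of its two blocks. By Theorem 1, the components of $T(p)$ in the frame $(e_i)$ are universal polynomials in the components of a finite list $v$ of the tensors $\nabla^rR(p)$ and $\overline\nabla{}^rL(p)$. Let $d$ bound their degrees. Then

$$
T(p)=\lambda(\hat v),\qquad \hat v=(1,v,v^{\otimes2},\dots,v^{\otimes d}),
$$

where $\lambda$ is a fixed linear map on a direct sum $V$ of tensor spaces over $\mathbb R^k$ and $\mathbb R^{n-k}$.

Let $U\subset V$ be the span of all $\hat v$ that arise from some $(M,g,\Sigma,p,(e_i))$. Changing the frame by an element of $H$ transforms both $\hat v$ and $T(p)$ tensorially. So $U$ is $H$-invariant and $\lambda|_U$ is equivariant.

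The group $H$ is closed under transposition, since $S^{\mathsf T}=hS^{-1}h$ for $S\in H$, and $h\in H$. Hence the orthogonal complement of $U$ for the standard *Euclidean* inner product on $V$ is also invariant. Redefine $\lambda$ to be zero on this complement, leaving it unchanged on $U$. Then $\lambda$ is equivariant on $V$, and still $T(p)=\lambda(\hat v)$.

Pairing the output of $\lambda$ with an arbitrary tensor by means of $h$ turns $\lambda$ into an invariant linear functional. Apply Weyl's theorem separately to the tangential and the normal indices. It shows that $\lambda$ is a linear combination of maps made of contractions, permutations of indices, and tensoring with the blocks of $h$. This is the assertion. $\qquad\blacksquare$
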